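\documentclass[11pt,reqno]{amsart}
\usepackage{tikz,a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=black,linkcolor=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}^2}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ba}{\mathbf{B}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the boundary Plateau laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
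De Lellis and Glaudo determined the $2$-dimensional cones in $\R^3$ which are Almgren minimizing with respect to a line contained in them. We give a simpler proof of their theorem. It uses one explicit deformation, the Gauss--Bonnet formula, and an inspection of the link along meridians.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the classification of minimizing cones at a straight boundary, due to De Lellis and Glaudo. Their paper \cite{DG1}, where the history and the physical meaning of the problem are discussed, narrows the possibilities to six families with the help of a computer. Their paper \cite{DG2} obtains the sharp list by a much shorter argument, which is the simplest one we know of.

We keep the central idea of \cite{DG2}, which is to fold the boundary of a face onto its medial axis. We simplify the analysis of this deformation, and we replace the subsequent classification of nets with a direct argument. No result of \cite{DG1} or \cite{DG2} is assumed.

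\subsection{Main theorem}

We use the notion of minimality of \cite{DG1,DG2}, which goes back to Almgren \cite{Almgren}.

\begin{definition}\label{d:min}
Let $\Gamma\subset\R^3$ be closed. Let $E\subset\R^3$ be a closed, countably $2$-rectifiable set of locally finite $\Ha^2$ measure, which has positive measure in every ball centered on it. We call $E$ \emph{minimizing with respect to $\Gamma$} if
\[
\Ha^2(E\cap V)\le\Ha^2(G(E)\cap V)
\]
whenever $V$ is a bounded open set and $G:\R^3\to\R^3$ is a Lipschitz map whose set of moved points $W=\{x:G(x)\ne x\}$ satisfies $\overline{W\cup G(W)}\subset V\setminus\Gamma$.
\end{definition}

\begin{theorem}[{De Lellis--Glaudo \cite[Theorem 1.2]{DG2}}]\label{t:main}
Let $\ell$ be a line through the origin of $\R^3$. A closed cone $E\supset\ell$ is minimizing with respect to $\ell$ if and only if it is one of the following:
\begin{itemize}
\item[(a)] a half-plane bounded by $\ell$;
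\item[(b)] the union of two half-planes bounded by $\ell$, at an angle in $[\frac{2\pi}3,\pi]$;
\item[(c)] the union of three half-planes bounded by $\ell$, at mutual angles $\frac{2\pi}3$;
\item[(d)] the cone over the edges of a regular tetrahedron centered at the origin, two opposite edges of which have their midpoints on $\ell$.
\end{itemize}
\end{theorem}

\subsection{The main ideas}

The link of $E$ is a geodesic net on the unit sphere $\Sf$. A face with $k$ angles, all equal to $\frac{2\pi}3$, has area $(6-k)\frac\pi3$, and its medial axis cuts it into $k$ convex cells. Folding onto the medial axis costs arbitrarily little area, so minimality forces the cells to meet at angles $\frac{2\pi}3$ inside the face. By Gauss--Bonnet the area of each cell is then a positive multiple of $\frac\pi3$. Hence $k\le 6-k$, that is, $k\le3$.

Next, regard the points of $\ell\cap\Sf$ as poles, and prolong an edge ending at one of them. The resulting meridian either reaches the other pole without meeting the net again, or runs along an altitude of a triangular face. Such an altitude is longer than half of the meridian, and this leaves very few possibilities.

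\subsection{Sketch of the proof}

Our terminology follows \cite{DG1,DG2}. A \emph{stationary net with two antipodal pins} is a finite union $\N\subset\Sf$ of geodesic arcs, with two marked points $\pm P\in\N$ (the \emph{pins}), such that:
\begin{itemize}
\item near a point which is not a pin, $\N$ is either a geodesic through that point or three arcs issuing from it at angles $\frac{2\pi}3$ (a \emph{triple point});
\item near a pin, $\N$ consists of one, two, or three arcs issuing from it, at mutual angles at least $\frac{2\pi}3$.
\end{itemize}
The pins and the triple points are the \emph{vertices}, and they cut $\N$ into \emph{edges}. The \emph{faces} are the components of $\Sf\setminus\N$. The \emph{angles} of a face are the sectors it occupies at the vertices, pins included, and the face is \emph{equiangular} if they all measure $\frac{2\pi}3$. A face \emph{touches} the points of its boundary. A \emph{meridian} is a half great circle from $P$ to $-P$.

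The next two propositions are the known background of the problem, and are quoted without proof in \cite{DG2}. For completeness we derive them from classical results in Appendix \ref{s:background}.

\begin{proposition}\label{p:link}
If a closed cone $E\supset\ell$ is minimizing with respect to $\ell$, then $E\cap\Sf$ is a stationary net whose pins are the two points of $\ell\cap\Sf$.
\end{proposition}

\begin{proposition}\label{p:converse}
The cones (a)--(d) are minimizing with respect to $\ell$.
\end{proposition}

The substance of the theorem is in the following two statements, which are Propositions 1.7 and 1.8 of \cite{DG2}. We prove the first in Section \ref{s:faces}, using the tools of Sections \ref{s:fold} and \ref{s:touch}, and the second in Section \ref{s:nets}.

\begin{proposition}\label{p:faces}
If a closed cone $E\supset\ell$ is minimizing with respect to $\ell$, then the equiangular faces of $E\cap\Sf$ are biangles or triangles.
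\end{proposition}

\begin{proposition}\label{p:nets}
Let $\N$ be a stationary net with two antipodal pins whose equiangular faces are biangles or triangles. Then either $\N$ is a union of meridians, or it is the tetrahedral net and the pins are the midpoints of two opposite edges.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $E$ is minimizing, Propositions \ref{p:link} and \ref{p:faces} allow us to apply Proposition \ref{p:nets} to its link. A union of meridians gives (a), (b), or (c), by the condition at the pins. The tetrahedral net gives (d). The converse is Proposition \ref{p:converse}.
\end{proof}

\subsection{Relation with earlier work}

The division of the proof into Propositions \ref{p:faces} and \ref{p:nets} is that of \cite{DG2}. The individual steps compare as follows.
\begin{itemize}
\item Folding onto the medial axis with a logarithmic cutoff, and then improving the result at a junction, is the idea of \cite[Sections 2 and 4]{DG2}. There the area is computed with the divergence theorem, in the spirit of the paired calibrations of \cite{LM}. Quadrilaterals and pentagons need separate computations, and the argument then splits according to whether the face has an inscribed circle. Here one slope bound and the count $k\le6-k$ cover all cases.
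\item Lemma \ref{l:touch} is a routine cutoff statement, of the kind studied in \cite[Section 10]{DG1}. The point is that it suffices. The half-space construction of \cite[Section 3]{DG2} is not needed.
\item The argument along meridians in Section \ref{s:nets} is, to our knowledge, new. It replaces the reduction of nets, the induction, the Euler count, and the analysis of cycles of length two, three, and four in \cite[Section 5]{DG2}. From that section we retain the balancing identity \cite[Lemma 5.2]{DG2} and its proof.
\item The convexity of equiangular faces and the absence of faces touching both pins are in \cite[Lemma B.1 and Proposition 5.1]{DG1}. We obtain both from Lemma \ref{l:visible}, a version of the classical Tietze--Nakajima argument (cf.\ \cite{Tietze}).
\item Proposition \ref{p:link} is \cite[Proposition 4.3]{DG1}. The cones (a)--(d) were already identified as minimizing in \cite{LM}.
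\end{itemize}

\section{Folding a convex cone onto its medial axis}\label{s:fold}

We write $\Ba_r$ for the open ball of radius $r$ about the origin. Let $Z\subset\R^3$ have locally finite area. A \emph{deformation} of $Z$ is a Lipschitz map $\Phi:Z\to\R^3$ which is the identity outside a bounded set. Its \emph{cost} is
\[
\cost(\Phi):=\Ha^2(\Phi(Z)\cap\Ba_r)-\Ha^2(Z\cap\Ba_r)\, ,
\]
which is independent of $r$ for large $r$. Costs add under composition.

Let $K=\bigcap_{j=1}^k\{\langle y,n_j\rangle>0\}$ be an open convex polyhedral cone, with closed facets $\Sigma_1,\dots,\Sigma_k$ and inner unit normals $n_1,\dots,n_k$, where $k\ge2$. Its \emph{medial axis} $\M$ is the set of $y\in\overline K$ for which $\min_j\langle y,n_j\rangle$ is attained by at least two indices.

\begin{proposition}[Folding]\label{p:fold}
Assume that all dihedral angles of $K$ equal $\alpha\le\frac{2\pi}3$. For every $\delta>0$ there is a deformation $\Phi$ of $\partial K$ such that:
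\begin{itemize}
\item[(1)] $\Phi$ fixes the edges of $K$, and sends every point that it moves into $K$;
\item[(2)] $\Phi(\partial K)\cap\Ba_1=\M\cap\Ba_1$;
\item[(3)] $\cost(\Phi)<\delta$, and $\cost(\Phi)<0$ if $\alpha<\frac{2\pi}3$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1. The map.} For $i\ne j$ consider the linear function
\[
f_{ij}(x):=\frac{\langle x,n_i\rangle}{1-\langle n_i,n_j\rangle}\, ,\qquad x\in n_j^\perp\, ,
\]
and set $g:=\min_{i\ne j}f_{ij}$ on $\Sigma_j$. Then $g\ge0$, and $g=0$ on the edges of $K$. If $y=x+tn_j$ with $x\in n_j^\perp$, we have
\[
\langle y,n_j\rangle=t\, ,\qquad \langle y,n_i\rangle-t=(1-\langle n_i,n_j\rangle)(f_{ij}(x)-t)\, ,\qquad |y|^2=|x|^2+t^2\, .
\]
The first two identities give the following description.
\begin{itemize}
\item[$(*)$] The points $y\in\overline K$ at which $j$ attains $\min_i\langle y,n_i\rangle$ are exactly the points $x+tn_j$ with $x\in\Sigma_j$ and $0\le t\le g(x)$. For such a point the minimum is $t$, and $y\in\M$ if and only if $t=g(x)$.
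\end{itemize}
Fix $R>1$. Let $\psi(r)$ equal $1$ on $[0,1]$, $1-\frac{\log r}{\log R}$ on $[1,R]$, and $0$ on $[R,\infty)$. Define
\[
\Phi(x):=x+\min\{g(x),\psi(|x|)\}\,n_j\qquad\text{for }x\in\Sigma_j\, .
\]
This is a deformation of $\partial K$, and (1) follows from $(*)$. By the formula for $|y|^2$, if one of the points $\Phi(x)$ and $x+g(x)n_j$ lies in $\Ba_1$, then the two coincide. Together with $(*)$ this gives (2).

\medskip

{\bf Step 2. The slope.} We claim that $|\nabla g|\le\tan\frac\alpha2$ almost everywhere. If $\Sigma_i$ is adjacent to $\Sigma_j$, then $\langle n_i,n_j\rangle=-\cos\alpha$, so
\[
|\nabla f_{ij}|=\frac{\sin\alpha}{1+\cos\alpha}=\tan\frac\alpha2\, .
\]
This settles the case $k=2$. If $k\ge3$, the functions $f_+$ and $f_-$ given by the two facets adjacent to $\Sigma_j$ are linear coordinates on $n_j^\perp$, and $\Sigma_j=\{f_+\ge0,\ f_-\ge0\}$. Each $f_{ij}$ is nonnegative on $\Sigma_j$, so $f_{ij}=af_++bf_-$ with $a,b\ge0$. If $f_{ij}=g$ at an interior point of $\Sigma_j$, then $af_++bf_-\le\min\{f_+,f_-\}$ there, which forces $a+b\le1$. Hence $|\nabla f_{ij}|\le\tan\frac\alpha2$.

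\medskip

{\bf Step 3. The area.} Split $\partial K\cap\Ba_R$ into the set $Z_0$ where $g(x)\le\psi(|x|)$ and its complement $Z_1$. Let $x\in Z_0\cap\Sigma_j$. Then $\Phi(x)\in\M$, so by $(*)$ we also have $\Phi(x)=x'+g(x')n_i$ for some $i\neq j$ and some $x'\in\Sigma_i$ with $g(x')=g(x)$. It follows that $|x'|=|x|$, hence $x'\in Z_0$ and $\Phi(x')=\Phi(x)$. Thus the graphs $\Phi(Z_0\cap\Sigma_j)$ cover $\Phi(Z_0)$ at least twice, and
\[
\Ha^2(\Phi(Z_0))\le\frac12\int_{Z_0}\sqrt{1+|\nabla g|^2}\le\frac{\Ha^2(Z_0)}{2\cos\frac\alpha2}\, .
\]
The set $\Phi(Z_1)$ consists of graphs of $\psi(|x|)$. With $L:=\Ha^1(\partial K\cap\Sf)$ we get
\[
\Ha^2(\Phi(Z_1))\le\int_{Z_1}\Big(1+\frac12\psi'(|x|)^2\Big)\le\Ha^2(Z_1)+\frac{L}{2\log R}\, .
\]
Since $2\cos\frac\alpha2\ge1$ and $Z_0\supset\{g\le1\}\cap\Ba_1$, we conclude that
\[
\cost(\Phi)\le\frac L{2\log R}-\Big(1-\frac1{2\cos\frac\alpha2}\Big)\Ha^2\big(\{g\le1\}\cap\Ba_1\big)\, .
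\]
The last area is positive and independent of $R$, so (3) holds for large $R$.
\end{proof}

Suppose that $\partial K$ is part of a finite union of planar sectors with a common vertex, which meet only along their sides. Then the extension of $\Phi$ by the identity is Lipschitz, because $\Phi$ fixes the edges of $K$ and distinct sectors form positive angles. The extension does not increase the cost. In particular the case $k=2$ contains the following well known fact.

\begin{corollary}\label{c:pinch}
Assume that, in an open ball $\Ba$, the set $Z$ coincides with finitely many half-planes bounded by a line through the center. Assume that two consecutive half-planes bound an open wedge $K$ of angle less than $\frac{2\pi}3$. Then $Z$ has a deformation of negative cost which fixes the line, moves only points of $\partial K\cap\Ba$, and sends them into $K\cap\Ba$. Its cost depends only on $Z\cap\Ba$.
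\end{corollary}

\begin{proof}
Apply Proposition \ref{p:fold} to $K$, with the center of $\Ba$ as origin. Rescale so that the moved points and their images lie in the concentric ball of half the radius, and extend by the identity.
\end{proof}

\section{Competitors which touch the line}\label{s:touch}

The maps of Definition \ref{d:min} fix a neighborhood of $\ell$. Ours may fix only $\ell$ itself, but a cutoff corrects this.

\begin{lemma}\label{l:touch}
Let $E\supset\ell$ be minimizing with respect to $\ell$. Let $\Psi$ be a deformation of $E$ which fixes $\ell$, and assume that the segment $[x,\Psi(x)]$ misses $\ell$ for every $x\in E\setminus\ell$. Then $\cost(\Psi)\ge0$.
\end{lemma}

\begin{proof}
Extend $\Psi-\mathrm{id}$ to a compactly supported Lipschitz field $v$ on $\R^3$, and let $d:=\dist(\cdot,\ell)$. For $\rho,\eps>0$ set
\[
G:=\mathrm{id}+\theta\chi v\, ,\qquad \chi:=\min\Big\{1,\frac{(d-\rho)^+}\rho\Big\}\, ,\qquad\theta:=\Big(1-\frac{\dist(\cdot,E)}\eps\Big)^+ .
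\]
The segments $[x,x+v(x)]$ with $x\in E\cap\operatorname{spt}v$ and $d(x)\ge\rho$ form a compact set disjoint from $\ell$. Given $\rho$, if $\eps$ is small then the points moved by $G$ and their images lie in a small neighborhood of this set. So $G$ is allowed in Definition \ref{d:min}, with $V=\Ba_r$ for a large $r$ independent of $\rho$.

On $E$ we have $\theta=1$, and $G=\Psi$ where $d\ge2\rho$. Since $|v|\le\Lip(v)\,d$, the Lipschitz constant of $G|_E$ is at most $C:=1+3\Lip(v)$. Therefore
\[
0\le\cost(G|_E)\le\cost(\Psi)+C^2\,\Ha^2\big(E\cap\Ba_r\cap\{d\le2\rho\}\big)\, ,
\]
and the last term tends to $0$ with $\rho$.
\end{proof}

\section{Equiangular faces}\label{s:faces}

We begin with a property of every stationary net $\N$ with two antipodal pins. For $y\ne\pm x$, let $(x,y]$ be the shortest arc from $x$ to $y$, with $x$ removed.

\begin{lemma}[Visibility]\label{l:visible}
Let $F$ be a face. Assume either that $x$ is a pin touched by $F$, or that $x\in F$ and no angle of $F$ exceeds $\pi$. Then $(x,y]\subset F$ for every $y\in F\setminus\{\pm x\}$.
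\end{lemma}

\begin{proof}
The points $y$ with this property form a nonempty open subset $U$ of the connected set $F\setminus\{\pm x\}$. We show that its complement is open too. If $y\notin U$, let $z$ be the last point of $(x,y]$ on $\N$. Just after $z$, the arc runs inside a sector of $F$ at $z$ (a half-disk if $z$ is not a vertex). This sector has opening at most $\pi$: in the first case because $z\neq\pm x$ is not a pin, and in the second by assumption. So just before $z$ the arc is outside the closed sector. Every nearby arc must then enter the sector through one of its sides, and hence meets $\N$.
\end{proof}

In particular, a face with no angle larger than $\pi$ is convex. (It contains no antipodal pair, since the lemma would then make it the whole sphere.) It is thus a convex polygon or a hemisphere. A hemisphere has angle $\pi$ at the pins, so it is not equiangular.

Recall that, by Gauss--Bonnet, a convex spherical polygon with angles $\theta_i$ has
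\begin{equation}\label{e:GB}
\text{area}=2\pi-\sum_i(\pi-\theta_i)\, .
\end{equation}
If there are $k$ angles, all equal to $\frac{2\pi}3$, the area is $(6-k)\frac\pi3$, and so $k\le5$.

\begin{proof}[Proof of Proposition \ref{p:faces}]
Suppose that $F$ is an equiangular face with $k\ge4$ sides. The open cone $K$ over $F$ is convex and has dihedral angles $\frac{2\pi}3$. Let $n_j$ and $\M$ be as in Section \ref{s:fold}.

\medskip

{\bf Step 1. The medial axis has a small angle.} The set $\M$ cuts $\overline F$ into the $k$ convex cells
\[
F_j:=\{y\in\overline F:\ \langle y,n_j\rangle\le\langle y,n_i\rangle\text{ for all }i\}\, .
\]
The cell $F_j$ meets $\partial F$ in the $j$-th side, and has angle $\frac\pi3$ at both ends of that side. Since $6-k<k$, some cell has area strictly between $0$ and $\frac\pi3$. By \eqref{e:GB} its angles are not all multiples of $\frac\pi3$, so it has a corner $q\in F$ with angle different from $\frac{2\pi}3$. By convexity at least three cells meet at $q$. Their angles add up to $2\pi$ and are not all equal to $\frac{2\pi}3$, so one of them is less than $\frac{2\pi}3$.

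\medskip

{\bf Step 2. Folding twice.} By Step 1, $\M$ satisfies the hypothesis of Corollary \ref{c:pinch} in a small ball $\Ba\subset K\cap\Ba_1$ centered at $\frac q2$. Let $-c<0$ be the corresponding cost. Take $\Phi$ from Proposition \ref{p:fold} with $\delta=c$, and extend it to $E$ by the identity. Since $E\cap K=\emptyset$, we have $\Phi(E)\cap\Ba=\M\cap\Ba$. So Corollary \ref{c:pinch} provides a deformation $\Lambda$ of $\Phi(E)$ of cost $-c$, and $\Psi:=\Lambda\circ\Phi$ has negative cost.

The map $\Psi$ moves only points of $\partial K$ off the edges of $K$, and it sends them into $K$. A pin touched by $F$ is a corner of $F$, so $\ell$ meets $\overline K$ only within the edges of $K$. Hence $\Psi$ fixes $\ell$, and for each moved point $x$ the segment $[x,\Psi(x)]\subset\{x\}\cup K$ misses $\ell$. This contradicts Lemma \ref{l:touch}.
\end{proof}

\section{Classification of nets along meridians}\label{s:nets}

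In this section $\N$ is as in Proposition \ref{p:nets} and is not a union of meridians.

A spherical triangle is determined by its angles. So an equiangular triangle $ABC$ is a face of the tetrahedral net, whose four vertices satisfy $A+B+C+D=0$ and have mutual scalar products $-\frac13$. We read off two facts.
\begin{itemize}
\item[(T1)] The \emph{altitude} from $A$, which bisects the angle at $A$ and ends at the midpoint of $BC$, is longer than $\frac\pi2$. Indeed $\langle A,B+C\rangle<0$.
\item[(T2)] The mirror image $BCD$ of $ABC$ across $BC$ has center $-A$. Its circumradius is less than $\frac\pi2$, because $\langle -A,B\rangle>0$.
\end{itemize}

\subsection{The pins and their meridians}

Let $S(V)$ denote the sum of the unit vectors along which the edges leave the vertex $V$.

\begin{lemma}\label{l:pins}
No face touches both pins, and $S(P)=S(-P)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:visible}, a face touching both pins is a union of open meridians, so it is bounded by meridians contained in $\N$. These contain no triple point, since no two edges at a triple point are aligned. Hence the neighboring faces also touch both pins. Going around the sphere we find that $\N$ is a union of meridians, which we have excluded.

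Along a unit speed geodesic $\gamma$ the vector $\gamma\times\gamma'$ is constant. So the two ends of each edge give opposite contributions to $\sum_VV\times S(V)$, and this sum vanishes. As $S=0$ at triple points, we get $P\times S(P)=P\times S(-P)$. Both $S(P)$ and $S(-P)$ lie in $P^\perp$, so they are equal.
\end{proof}

Call a meridian \emph{special at a pin} if it contains an edge ending at that pin, or if it bisects an angle of a face at that pin which measures $\frac{2\pi}3$. The next lemma also holds with the pins exchanged.

\begin{lemma}[Special meridians]\label{l:special}
If a meridian $m$ is special at $P$, then one of the following holds:
\begin{itemize}
\item[(I)] $m$ starts with an edge $PA$, where $A$ is a triple point, and then stays in a single face until it reaches $-P$;
\item[(II)] on its way from $P$ to $-P$, $m$ runs from the vertex $A$ to the midpoint of $BC$ along the altitude of an equiangular triangular face $ABC$ which does not touch $-P$. Here $A=P$ is allowed.
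\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $m$ bisects an angle $\frac{2\pi}3$ of a face $F$ at $P$. By Lemma \ref{l:visible}, $F$ misses the meridians through the edges at $P$, so it has no other angle at $P$. It does not touch $-P$, so it is equiangular and is not a biangle. Hence it is a triangle, and (II) holds.

Suppose now that $m$ contains an edge $PA$. By Lemma \ref{l:pins}, $A\ne-P$. So $A$ is a triple point, and $m$ continues along the bisector of the angle at $A$ of some face $F$. By Lemma \ref{l:visible}, $F$ does not touch $P$, and if it touches $-P$ then (I) holds. If it touches neither pin, it is equiangular. It is not a biangle, because its bisector would run from $A$ to $-A$ and pass through $-P$. Hence it is a triangle, and (II) holds.
\end{proof}

\subsection{Proof of Proposition \ref{p:nets}}\mbox{}

\medskip

{\bf Step 1. No meridian is special at both pins.} Suppose that $m$ is. If (I) holds at one pin, then $m$ contains no edge at the other pin and does not cross any edge at its midpoint. So neither (I) nor (II) can hold at the other pin. Therefore (II) holds at both. The two altitudes point in opposite directions, so their interiors are distinct components of $m\setminus\N$. By (T1) their total length exceeds $\pi$, which is absurd.

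\medskip

{\bf Step 2. All faces are convex.} Let $S:=S(P)=S(-P)$, and suppose that $S\ne0$. Then at each pin there are two possibilities:
\begin{itemize}
\item there is a single edge, with direction $S$, and $|S|=1$;
\item there are two edges, at an angle $\theta\in[\frac{2\pi}3,\pi)$ bisected by $S$, and $|S|=2\cos\frac\theta2\le1$.
\end{itemize}
If $|S|=1$, the meridian with direction $S$ is special at both pins. If $|S|<1$, the two edges at $P$ lie on the same meridians as the two edges at $-P$. Both conclusions contradict Step 1.

Hence $S=0$, and each pin has either three edges or two aligned edges. All angles of all faces are thus $\frac{2\pi}3$ or $\pi$, and all faces are convex. From now on we do not count a point with angle $\pi$ as a corner. By \eqref{e:GB}, every face has at most five sides.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15, lab/.style={font=\small, inner sep=2.5pt}]
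\coordinate (P) at (-3.9,0);
\coordinate (A) at (-3,0);
\coordinate (B) at (0,1.4);
\coordinate (C) at (0,-1.4);
\coordinate (D) at (3,0);
\coordinate (X) at (1.35,0.77);
\coordinate (Y) at (1.35,-0.77);
\coordinate (Z) at (1.95,0);
\coordinate (O) at (1.15,0);
\coordinate (Q) at (0.55,0);
\coordinate (M) at (0,0);
\fill[gray!15] (B) -- (X) -- (Z) -- (Y) -- (C) -- cycle;
\draw[thick] (A) -- (B) -- (C) -- cycle;
\draw[thick] (B) -- (X) -- (Z) -- (Y) -- (C);
\draw[dashed] (X) -- (D) -- (Y);
\draw[dotted] (B) -- (O) -- (X);
\draw[blue!70!black] (P) -- (O);
\foreach \p in {A,B,C,X,O,M}{\fill (\p) circle (1.2pt);}
\foreach \p in {P,Q}{\fill[red] (\p) circle (1.6pt);}
\node[lab,below] at (P) {$P$};
\node[lab,below] at (A) {$A$};
\node[lab,above] at (B) {$B$};
\node[lab,below] at (C) {$C$};
\node[lab,right] at (D) {$D$};
\node[lab,above right] at (X) {$X$};
\node[lab,below left] at (M) {$M$};
\node[lab,below] at (Q) {$-P$};
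\node[lab,right] at (O) {$O$};
\node[lab] at (0.6,-0.8) {$F$};
\end{tikzpicture}
\caption{Step 3, drawn schematically. The face $F$ contains $O=-A$, and so it would contain the pin $-P$.}\label{f:step3}
\end{figure}

\medskip

{\bf Step 3. Alternative (II) never occurs.} Suppose that it occurs, say at $P$. Let $M$ be the midpoint of $BC$, let $BCD$ be the mirror image of $ABC$, and let $O=-A$ be its center (Figure \ref{f:step3}). Let $F$ be the face on the other side of $BC$. We claim that $O\in F$, that is, $O$ lies strictly on the inner side of the great circle of each side of $F$.

The face $F$ has angles $\frac{2\pi}3$ at $B$ and $C$, so three of its sides lie along $BC$, $BD$, and $CD$. For these the claim is clear. Since $F$ has at most five sides, any other side starts at a corner $X$ interior to $BD$ or $CD$, say to $BD$. The triangle $OBX$ has angle $\frac\pi3$ at $B$, and $|OX|<|OB|<\frac\pi2$ by (T2). The law of sines gives
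\[
\sin\angle OXB=\frac{\sin|OB|}{\sin|OX|}\,\sin\frac\pi3>\sin\frac\pi3\, .
\]
Thus $\angle OXB<\frac{2\pi}3$. So the arc $XO$ starts strictly inside the angle of $F$ at $X$, which proves the claim.

By convexity $(M,O]\subset F$. But the half great circle from $A$ through $M$ to $O$ follows the meridian, so it reaches $-P$ after $M$ and no later than $O$. Hence $-P\in F$, whereas $-P\in\N$.

\medskip

{\bf Step 4. The tetrahedron.} By Step 3 every special meridian satisfies (I). In particular there is no angle $\frac{2\pi}3$ at a pin, so each pin has two aligned edges. Let $A,B$ be the other ends of the edges at $P$, and $C,D$ those of the edges at $-P$. By Step 1 these triple points lie on four distinct meridians. The meridians of $A$ and $B$ are opposite, and so are those of $C$ and $D$.

By (I), some face $F$ touches $C$ and $P$, and hence the whole arc $APB$. Likewise some face $F'$ touches $A$ and the whole arc $C(-P)D$. These two faces are convex, and they are distinct by Lemma \ref{l:pins}. Both touch $A$ and $C$, which are not antipodal, so the shortest arc $AC$ lies in $\overline F\cap\overline{F'}\subset\partial F$. In the same way $BC\subset\partial F$. Hence $F$ is the triangle $ABC$, and its angles are $\frac{2\pi}3$.

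By symmetry, any three of $A,B,C,D$ span such a face. These four faces have area $\pi$ each, so they fill the sphere and $\N$ is the tetrahedral net. The pins lie in the planes of both $AB$ and $CD$. These planes meet in the line through the midpoints of the two edges, so the pins are these midpoints. \qed

\appendix

\section{The background facts}\label{s:background}

Besides the monotonicity and coarea formulas, we use two classical theorems.
\begin{itemize}
\item (Allard--Almgren \cite{AA}.) Near each point of its support, a stationary integral $1$-varifold in a Riemannian manifold consists of finitely many geodesic arcs issuing from that point. Their unit tangents, counted with multiplicity, add up to zero.
\item (Taylor \cite{Taylor}, see also \cite{LM}.) The cones (c) and (d) are minimizing with respect to the empty set.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{p:link}]
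Let $\N:=E\cap\Sf$ and $\ell\cap\Sf=\{\pm P\}$. Flows compactly supported away from $\ell$ are allowed in Definition \ref{d:min}, so $E$ is stationary in $\R^3\setminus\ell$. Hence $\N$, which has finite length, is stationary with multiplicity one in $\Sf\setminus\{\pm P\}$, and the Allard--Almgren theorem applies there. At any point where $\N$ consists locally of finitely many arcs, pin or not, Corollary \ref{c:pinch} and Lemma \ref{l:touch} show that their mutual angles are at least $\frac{2\pi}3$. So $\N$ has the required form away from the pins.

It remains to show that there are finitely many triple points. This suffices: the edges not ending at a triple point have length at least $\pi$, so they too are finitely many, and the pins are not isolated in $\N$ because $E$ has positive area near them.

Let $D_r$ be the union of the open geodesic disks of radius $r$ about the pins. Cutting off inside $D_\eps$ a smooth field which vanishes at the pins changes its first variation by $O(\Ha^1(\N\cap D_\eps))$, which tends to $0$. So $\N$ is stationary for such fields, and the monotonicity formula at the pins gives $\Ha^1(\N\cap D_r)\le Cr$. By the coarea formula there are arbitrarily small $r$ for which $\N$ meets $\partial D_r$ transversally, away from the triple points, in $b\le C$ points.

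For such $r$, the set $\N\setminus D_r$ is a finite graph with $b$ free ends and, say, $t$ triple points. By Euler's formula its complement in $\Sf$ has at least $\frac{3t+b}2-(t+b)=\frac{t-b}2$ components. At most two of them meet $D_r$. Each of the others has geodesic sides and angles $\frac{2\pi}3$, so by Gauss--Bonnet its area is a positive multiple of $\frac\pi3$. There are thus at most $14$ components, and $t\le C+28$. Letting $r\to0$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:converse}]
Taylor's theorem covers (c) and (d). Let $E$ be as in (a) or (b), with $\ell$ the $x_3$-axis, and let $G$ and $V$ be as in Definition \ref{d:min}. Since $G(E)\setminus V=E\setminus V$, we may compare areas in a cylinder $Q=\{x_1^2+x_2^2\le R^2,\ |x_3|\le R\}$ containing $\overline V$ in its interior.

The set $E\cap Q$ consists of one or two rectangles, whose boundaries are fixed by $G$. For $|t|<R$, the level set $\{G_3=t\}$ separates the top of each rectangle from its bottom. So it contains a continuum joining the two vertical sides, necessarily at height $t$. Hence $G(E)\cap Q\cap\{x_3=t\}$ contains a continuum through all the endpoints of the one or two segments which form $E\cap Q\cap\{x_3=t\}$. This continuum is at least as long as those segments together. In case (a) this is clear, and in case (b) it is the solution of Steiner's problem for a triangle with an angle of at least $\frac{2\pi}3$. Integrating in $t$ and using the coarea formula, we get $\Ha^2(G(E)\cap Q)\ge\Ha^2(E\cap Q)$.
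\end{proof}

\begin{thebibliography}{9}

\bibitem{AA} W.~K. Allard and F.~J. Almgren, Jr., \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. \textbf{34} (1976), 83--97.

\bibitem{Almgren} F.~J. Almgren, Jr., \emph{Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints}, Mem. Amer. Math. Soc. \textbf{4} (1976), no.~165.

\bibitem{DG1} C.~De Lellis and F.~Glaudo, \emph{Boundary Plateau laws I}, arXiv:2610.37559 (2026).

\bibitem{DG2} C.~De Lellis and F.~Glaudo, \emph{Boundary Plateau laws II}, arXiv:2610.37560 (2026).

\bibitem{LM} G.~Lawlor and F.~Morgan, \emph{Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms}, Pacific J. Math. \textbf{166} (1994), 55--83.

\bibitem{Taylor} J.~E. Taylor, \emph{The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces}, Ann. of Math. (2) \textbf{103} (1976), 489--539.

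\bibitem{Tietze} H.~Tietze, \emph{\"Uber Konvexheit im kleinen und im gro{\ss}en und \"uber gewisse den Punkten einer Menge zugeordnete Dimensionszahlen}, Math. Z. \textbf{28} (1928), 697--707.

\end{thebibliography}

\end{document}
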